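\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\dist}{dist}

\title{Sensitivity-Efficiency of Wasserstein Projection Estimators\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein-Cram\'er-Rao bound limits how little an estimator can react to small perturbations of its data. Garc\'ia Trillos, Jaffe and Sen proved that the Wasserstein projection estimator attains this bound asymptotically in smooth univariate models. Their multivariate theorem is conditional on two unverified hypotheses about random Laguerre diagrams. We prove the multivariate result from conditions on the model alone, for every dimension of the data and of the parameter, with a polynomial rate. It holds for smooth log-concave models and a wide class of their perturbations, whose supports may be unbounded or depend on the parameter, and for smooth models on any bounded connected Lipschitz domain. We also show that some geometric condition is necessary: unlike on the line, the estimator can be inefficient in a smooth planar model.
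\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be i.i.d.\ samples from a member $P_{\theta^*}$ of a model $\{P_\theta:\theta\in\Theta\}$ on $\R^d$, where $\Theta\subseteq\R^p$ is open. The \emph{cosensitivity} of an estimator $T_n$ is the expectation of $\sum_i D_{x_i}T_n(D_{x_i}T_n)^\top$. Garc\'ia Trillos, Jaffe and Sen \cite{GJS} proved that, for regular unbiased estimators of $\theta$, it is at least $n^{-1}J(\theta^*)^{-1}$, where $J$ is the Wasserstein information matrix. They call $T_n$ \emph{asymptotically sensitivity-efficient} if
\begin{equation}\label{eq:eff}
n\sum_{i=1}^n D_{x_i}T_n(D_{x_i}T_n)^\top\to J(\theta^*)^{-1}\qquad\text{in probability.}
\end{equation}
In their theory the role of the maximum likelihood estimator is played by the \emph{Wasserstein projection estimator} (WPE)
\[
\hat\theta_n\in\mathop{\mathrm{arg\,min}}_{\theta\in\Theta}W_2(P_\theta,\bar P_n),\qquad \bar P_n=\frac1n\sum_{i=1}^n\delta_{X_i}.
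\]

For $d=1$, smoothness in $\theta$ makes a consistent WPE efficient \cite[Theorem 6.6]{GJS}. For $d\ge2$, \cite[Theorem 6.7]{GJS} treats a scalar parameter and a fixed bounded support, and it assumes two properties of the empirical transport problem \cite[Assumption D.8]{GJS}. One is the uniform convergence of a mixed second derivative of the dual potentials. The other is a bound on the shapes of the Laguerre cells. The authors point out that their conditions cover no model of interest and ask for a stronger result. This paper gives one.

\subsection{Illustrative Examples}

\begin{example}[Gaussian correlation family]
Let $P_\theta$ be the centered Gaussian law on $\R^2$ with unit variances and correlation $\theta$. Then $J(\theta)^{-1}=2(1-\theta^2)$. The support is unbounded, so \cite[Theorem 6.7]{GJS} does not apply. Our theorem gives $n\sum_i|\nabla_{x_i}\hat\theta_n|^2\to2(1-\theta^2)$ in probability under $P_\theta$.
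\end{example}

\begin{example}[uniform law on an ellipsoid]
Let $P_\theta$ be uniform on an ellipsoid in $\R^d$ of unknown center and shape. Here $p=d(d+3)/2$, the density is discontinuous, and the support moves with the parameter. The WPE again satisfies \eqref{eq:eff}.
\end{example}

\subsection{Summary of Results}

We answer two questions.
\begin{itemize}
\item[(i)] Can \eqref{eq:eff} be proved for the multivariate WPE from properties of the model alone?
\item[(ii)] Is smoothness in the parameter enough, as it is on the line?
\end{itemize}
The answer to (i) is yes (Theorem~\ref{thm:main}), for two classes of smooth models. In the first, the density is a log-concave function times a factor of moderate variation, and a Poincar\'e inequality holds. This includes log-concave densities, and positive densities that satisfy a Poincar\'e inequality and whose logarithms have gradients of polynomial growth. In the second, the densities are positive on a bounded connected Lipschitz domain, which need not be convex. Thus both empirical hypotheses of \cite[Theorem 6.7]{GJS} can be deleted when the boundary is Lipschitz. In both classes we identify the individual derivatives $D_{x_i}\hat\theta_n$, up to an error that is polynomially small in mean square.

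The answer to (ii) is no (Theorem~\ref{thm:counter}). There is a smooth model on $\R^2$, with bounded densities and sub-Gaussian tails, in which the WPE is not efficient although an exactly efficient estimator exists.

\subsection{Related Literature}

The Wasserstein information matrix is due to Li and Zhao \cite{LZ}, and minimum Wasserstein distance estimation is studied in \cite{Bernton}. The closest work is \cite{GJS}. From it we take the plan of differentiating the first-order condition and comparing the derivatives of the dual weights with the potential of the model. Other estimators are known to satisfy \eqref{eq:eff} for $d\ge2$: one-step estimators \cite[Theorem 6.9]{GJS}, and the $Z$-estimators of Jaffe, Yang, Garc\'ia Trillos and Sen \cite{JYGS}. Both avoid the empirical transport problem, so they leave the question for the WPE open.

Second derivatives of semi-discrete transport costs, and the graph Laplacian appearing in them, are well known \cite{KMT,dGKL,GGZ}. We use versions of several other familiar ideas. These are the volume bound for sections of a convex function \cite{Caf}, the passage from $L^2$ to pointwise displacement by monotonicity \cite{BJR}, the linearization of optimal matching by a Poisson equation \cite{AST,GHO}, and Savar\'e's translation argument in Lipschitz domains \cite{Sav}. Fast rates for empirical transport potentials are the subject of \cite{GMS}, and limit theorems for transport functionals are the subject of \cite{Kono}. We claim no priority for the exponent in our potential estimate (Proposition~\ref{prop:osc}). We prove it because we need it uniformly up to a nonconvex boundary. Our counterexample uses the instability of transport between nearly tied points, as in \cite{MDC,Let}.

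\subsection*{Organization}
Section~\ref{sec:back} contains background, Section~\ref{sec:main} the efficiency theorem, and Section~\ref{sec:counter} the counterexample. Deferred proofs are in Appendix~\ref{app:proofs}. The estimates on Laguerre cells are proved in Appendix~\ref{app:cells}.

\subsection*{Notation}
We write $|\cdot|$ for Euclidean and Frobenius norms and for Lebesgue measure. The subscript $*$ means evaluation at $\theta^*$. Set
\[
\eps=n^{-1/d},\qquad \tau_n=n^{-1/2}+n^{-2/d}.
\]
Positive constants $c,C$ may depend on the model, on $\theta^*$, and on a small fixed number $\gamma>0$. The notation $a\lesssim b$ means $a\le C(\log n)^Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. We always take $n$ large.

\section{Geometric Background}\label{sec:back}

Throughout, $d\ge2$, and each $P_\theta$ has a finite second moment and a density $\rho_\theta$. As in \cite{GJS}, the model is \emph{differentiable in the Wasserstein sense}: there is $\Phi_\theta:\R^d\to\R^{d\times p}$ such that the optimal map from $P_\theta$ to $P_{\theta+sh}$ is $\mathrm{id}+s\Phi_\theta h+o(s)$ in $L^2(P_\theta)$. Then $J(\theta)=\int\Phi_\theta^\top\Phi_\theta\dd P_\theta$.

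\begin{assumption}[smoothness and identifiability]\label{ass:S}
There is a closed ball $\Theta_0\subseteq\Theta$ centered at $\theta^*$ such that:
\begin{itemize}
\item[(i)] For $\theta\in\Theta_0$ we have $\Phi_\theta=(D\phi_\theta)^\top$ for some $\phi_\theta:\R^d\to\R^p$. The map $(\theta,y)\mapsto\Phi_\theta(y)$ is $C^1$, with $|D_y\Phi_\theta(y)|\le C$ and $|D_\theta\Phi_\theta(y)|\le C(1+|y|)$.
\item[(ii)] $J_*$ is invertible.
\item[(iii)] $\inf\{W_2(P_\theta,P_*):\theta\in\Theta,\ |\theta-\theta^*|\ge r\}>0$ for every $r>0$.
\end{itemize}
\end{assumption}

Along the segment from $\theta$ to $\theta'$ in $\Theta_0$, the model solves the continuity equation with velocity $\Phi_{\theta+s(\theta'-\theta)}(\theta'-\theta)$ \cite[Lemma C.2]{GJS}. This velocity is Lipschitz, so its time-one flow $G$ pushes $P_\theta$ to $P_{\theta'}$ \cite[Proposition 8.1.8]{AGS}. Both $G$ and its inverse are $C^1$ and satisfy
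\begin{equation}\label{eq:flow}
|G(y)-y|\le C|\theta'-\theta|(1+|y|),\qquad |DG(y)-\mathrm I|\le C|\theta'-\theta|.
\end{equation}

Let $x=(x_1,\ldots,x_n)$ consist of distinct points, with empirical measure $\bar P_n$. For $b\in\R^n$ define
\[
\ell_i(y)=x_i\cdot y-b_i,\qquad u=\max_i\ell_i,\qquad V_i=\{u=\ell_i\},\qquad\Gamma_{ij}=V_i\cap V_j\quad(i\ne j).
\]
The $V_i$ are the \emph{Laguerre cells} and the $\Gamma_{ij}$ are their faces. By Brenier's theorem we can choose $b$ with $P_\theta(V_i)=1/n$ for all $i$, and for any such choice $\tr=\nabla u$ is the optimal map from $P_\theta$ to $\bar P_n$. The $\theta$-gradient of $\mathcal L(x,\theta)=\frac12W_2^2(P_\theta,\bar P_n)$ is
\begin{equation}\label{eq:Psi}
\Psi(x,\theta)=\int\Phi_\theta(y)^\top(y-\tr(y))\dd P_\theta(y).
\end{equation}
Indeed, this formula holds almost everywhere along each segment \cite[Theorem 8.4.7]{AGS}, and $\Psi$ is continuous by the stability of optimal plans.

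\section{Asymptotic Sensitivity-Efficiency}\label{sec:main}

\begin{assumption}[geometry]\label{ass:G}
One of the following holds.
\begin{itemize}
\item[(A)] For $\theta\in\Theta_0$ we have $\rho_\theta=q_\theta e^{v_\theta}$. Here $q_\theta:\R^d\to[0,1]$ is log-concave and upper semicontinuous, $v_\theta$ is continuous, and for a fixed $m\ge0$,
\[
|v_\theta(0)|\le C,\qquad|v_\theta(y)-v_\theta(z)|\le C+C|y-z|(1+|y|+|z|)^m.
\]
Moreover $P_*$ satisfies the Poincar\'e inequality $\mathrm{Var}_{P_*}(g)\le C\int|\nabla g|^2\dd P_*$.
\item[(B)] There is a bounded connected open set $U$ with Lipschitz boundary such that $\rho_\theta=0$ outside $U$ for $\theta\in\Theta_0$. On $\Theta_0\times U$, the map $(\theta,y)\mapsto\rho_\theta(y)$ is Lipschitz and bounded away from zero.
\end{itemize}
\end{assumption}

In case (A) let $\alpha=2/d^2$. In case (B) let $\alpha=1/4$ for $d=2$, $\alpha=1/3$ for $d=3$, and $\alpha=2/d$ for $d\ge4$.

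\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:S} and~\ref{ass:G} hold, and fix $\gamma>0$. With probability tending to one under $P_*$, the WPE exists and is unique, every selection of minimizers is differentiable at $(X_1,\ldots,X_n)$, and
\begin{equation}\label{eq:main}
\frac1n\sum_{i=1}^n\left|nD_{x_i}\hat\theta_n-J_*^{-1}\Phi_*(X_i)^\top\right|^2\lesssim n^{\gamma-\alpha}.
\end{equation}
In particular, the WPE satisfies \eqref{eq:eff}.
\end{theorem}

\begin{remark}[comparison with the earlier theorem]
The model assumption of \cite[Theorem 6.7]{GJS} is \cite[Assumption D.3]{GJS}. It requires $p=1$, densities bounded above and below on a bounded connected open set $U$, and $(\rho_\theta(y),\Phi_\theta(y))$ of class $C^2$ on $\Theta\times\overline U$. If $\partial U$ is Lipschitz, this gives (B). It also gives Assumption~\ref{ass:S}(i). The columns of $\Phi_\theta$ are $L^2(U)$ limits of gradients, hence gradients, and we extend their centered potentials by Stein's linear extension operator \cite[Chapter VI]{Stein} and a cutoff.

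That theorem assumes consistency in place of Assumption~\ref{ass:S}(iii), and we may do the same. The proof of Lemma~\ref{lem:loc} shows that (iii) holds for the submodel on a small ball around $\theta^*$. A consistent WPE agrees with the WPE of that submodel with probability tending to one. Where two functions agree and are both differentiable, their derivatives agree almost everywhere.
\end{remark}

\begin{example}[elliptical families]
Let $P_\theta$ be the law of $\mu_\theta+\Sigma_\theta^{1/2}Z$, where $Z$ is rotation invariant and log-concave with identity covariance, and $\theta\mapsto(\mu_\theta,\Sigma_\theta)$ is a $C^2$ embedding with $\Sigma_\theta\succ0$. The optimal maps are affine. If dots denote derivatives in the direction $h$, then $\Phi_\theta(y)h=\dot\mu+S(y-\mu_\theta)$, where the symmetric matrix $S$ solves $S\Sigma_\theta+\Sigma_\theta S=\dot\Sigma$. This gives (i) and (ii) of Assumption~\ref{ass:S}, and (iii) holds because $W_2$ convergence implies convergence of the first two moments. Log-concave laws satisfy a Poincar\'e inequality \cite{Bob}, so (A) holds with $v_\theta$ constant. This covers both examples of the Introduction.
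\end{example}

We now state the four ingredients of the proof. The first concerns only the sample, and the second is deterministic.

\begin{lemma}\label{lem:sample}
Under Assumption~\ref{ass:G} there is an integer $K=K(d,\gamma)$ such that, with probability tending to one:
\begin{itemize}
\item[(i)] $|X_i|\le C\log n$, $\rho_*(X_i)\ge n^{-3}$, and $|X_i-X_j|\ge n^{-2}$ for all $i\ne j$;
\item[(ii)] every convex set of volume at most $n^{-1-\gamma}$ contains at most $K$ sample points;
\item[(iii)] $W_2(P_*,\bar P_n)\lesssim\eps$, and in case (B) also $W_\infty(P_*,\bar P_n)\lesssim\eps$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:loc}
Suppose Assumption~\ref{ass:S} holds and $W=W_2(P_*,\bar P_n)$ is small enough. Then minimizers exist, and each of them satisfies $\Psi(x,\hat\theta_n)=0$ and
\[
\hat\theta_n-\theta^*=J_*^{-1}\int\phi_*\dd(\bar P_n-P_*)+O(W^2).
\]
\end{lemma}

Under Assumption~\ref{ass:G}, $P_*$ has exponential tails (see \eqref{eq:env}), so $\phi_*\in L^2(P_*)$. Hence there is a deterministic ball $\Theta_n$, centered at $\theta^*$ and of radius $\lesssim\tau_n$, that contains all minimizers with probability tending to one. Since $\tau_n\le2\eps$, \eqref{eq:flow} shows that Lemma~\ref{lem:sample}(iii) holds with $P_\theta$ in place of $P_*$, uniformly over $\theta\in\Theta_n$.

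To describe the derivatives of $\Psi$, give each face the measure $\dd\sigma_{ij}=\rho_\theta\dd\Hd/|x_i-x_j|$. Consider families $a=(a_{ij})$ of functions $a_{ij}=-a_{ji}$ on $\Gamma_{ij}$, with inner product
\[
\langle a,a'\rangle=\sum_{i<j}\int_{\Gamma_{ij}}a_{ij}a'_{ij}\dd\sigma_{ij}
\]
and norm $\|\cdot\|$. For $\beta\in\R^n$ let $[\beta]_{ij}=\beta_i-\beta_j$, and let $\Pi$ be the projection onto the orthogonal complement of all the $[\beta]$. For a unit vector $h\in\R^p$ put
\[
a^h_{ij}(y)=(x_i-x_j)\cdot\Phi_\theta(y)h,\qquad w^h=\Pi a^h,\qquad e^h_i=n\sum_j\int_{\Gamma_{ij}}(y-x_i)\,w^h_{ij}(y)\dd\sigma_{ij}(y).
\]
The measure $w^h_{ij}\dd\sigma_{ij}$ is the flux of mass between two cells as $\theta$ moves in the direction $h$. Orthogonality to the $[\beta]$ is Kirchhoff's law:
\begin{equation}\label{eq:kirch}
\sum_j\int_{\Gamma_{ij}}w_{ij}^h\dd\sigma_{ij}=0\qquad\text{for every }i.
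\end{equation}

A map $F$ is \emph{strictly differentiable} at $z_0$ if $F(z)-F(z')=DF(z_0)(z-z')+o(|z-z'|)$ as $z,z'\to z_0$. The inverse and implicit function theorems hold for such maps \cite{Nij}.

\begin{proposition}\label{prop:der}
Under Assumptions~\ref{ass:S} and~\ref{ass:G}, for almost every $x$ and every $\theta$ in the interior of $\Theta_0$, the map $\Psi$ is strictly differentiable at $(x,\theta)$. For unit vectors $h,k$,
\begin{align*}
n\nabla_{x_i}(h\cdot\Psi)&=-n\int_{V_i}\Phi_\theta h\dd P_\theta-e_i^h,\\
h^\top (D_\theta\Psi)k&=h^\top J(\theta)k-\langle w^h,w^k\rangle+O\big(W_2(P_\theta,\bar P_n)\big).
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:flux}
Under Assumptions~\ref{ass:S} and~\ref{ass:G}, with probability tending to one, for $x=(X_1,\ldots,X_n)$, all $\theta\in\Theta_n$ and all unit vectors $h$,
\[
\|w^h\|\lesssim\eps,\qquad\frac1n\sum_{i=1}^n|e_i^h|^2\lesssim n^{\gamma-\alpha}.
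\]
\end{proposition}

The last proposition is the main step. We view the cells as an electrical network with conductances $\sigma_{ij}(\Gamma_{ij})$. The flux $w^h$ has small energy because $a^h$ is close to some $[\beta]$. Small energy would still allow a large current along a long chain of highly conducting faces. We show that these faces form clusters of bounded size, and we control the current inside a cluster by Kirchhoff's law. The cells are never required to be round.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the intersection of the events above. By \eqref{eq:flow}, $|J(\theta)-J_*|\le C|\theta-\theta^*|$, so the two propositions give $|D_\theta\Psi-J_*|\lesssim\eps$ on $\Theta_n$. Thus $\Psi(x,\cdot)$ is injective on $\Theta_n$, and the minimizer is unique. As $x'\to x$, the minimizers for $x'$ converge to $\hat\theta_n$, by compactness and uniqueness, and they solve $\Psi(x',\cdot)=0$. The implicit function theorem gives differentiability and $D_{x_i}\hat\theta_n=-(D_\theta\Psi)^{-1}D_{x_i}\Psi$. By Jensen's inequality, for $\theta\in\Theta_n$,
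\[
\frac1n\sum_i\Big|n\int_{V_i}\Phi_\theta\dd P_\theta-\Phi_*(x_i)\Big|^2\le\int|\Phi_\theta(y)-\Phi_*(\tr(y))|^2\dd P_\theta(y)\lesssim\eps^2.
\]
Since $\eps^2\le n^{-\alpha}$, the bound on the $e_i^h$ gives \eqref{eq:main}. Take $\gamma<\alpha$. Then \eqref{eq:eff} follows from Cauchy-Schwarz and the law of large numbers for $\Phi_*(X_i)^\top\Phi_*(X_i)$.
\end{proof}

\section{Inefficiency in a Smooth Model}\label{sec:counter}

The univariate theorem of \cite{GJS} has no counterpart of Assumption~\ref{ass:G}. In the plane, that assumption cannot simply be removed.

\begin{theorem}\label{thm:counter}
There is a model $\{P_\theta:-1<\theta<1\}$ on $\R^2$ with the following properties.
\begin{itemize}
\item[(i)] Assumption~\ref{ass:S} holds at every parameter. The field $\Phi_\theta$ does not depend on $\theta$ and is bounded together with all its derivatives. The densities are bounded by $1$ and the laws are sub-Gaussian.
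\item[(ii)] For every $n$, some unbiased estimator of $\theta$ attains the Wasserstein-Cram\'er-Rao bound exactly.
\item[(iii)] There are $n_k\to\infty$ and $M_k\to\infty$ such that, for $n=n_k$ and with $P_0$-probability bounded away from zero, every selection of the WPE is either not differentiable at the sample or satisfies $n\sum_i|\nabla_{x_i}\hat\theta_n|^2\ge M_k$.
\end{itemize}
\end{theorem}

The model contains small squares at the corners of large diamonds. When just two sample points fall in a diamond, at opposite corners, they share the mass at the other two corners. A very small motion of either point changes how that mass is divided.

\section{Conclusion}

The WPE is asymptotically sensitivity-efficient in every dimension under conditions that can be read from the model, and smoothness alone does not suffice. Some questions remain. Our counterexample has disconnected support, so it does not decide whether the Lipschitz condition in (B) can be dropped. We do not treat polynomial tails, and we do not claim that $\alpha$ is optimal. Finally, as in \cite{GJS}, efficiency means convergence in probability, and we do not prove that the expectations in \eqref{eq:eff} converge.

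\appendix

\section{Proofs of Results}\label{app:proofs}

\subsection{Proofs from Section~\ref{sec:main}}

Under Assumption~\ref{ass:G}, each $\rho_\theta$ is positive and continuous in the interior of its support, and this interior is connected. Fix a closed ball $B_0$ in the interior of the support of $P_*$. We also have
\begin{equation}\label{eq:env}
\rho_*(y)\le Ce^{-c|y|}.
\end{equation}
This is clear in case (B). In case (A), put $s=(1+|y|)^{-m-1}$. Then $\rho_*\ge c\rho_*(y)$ on $(1-s)y+sB_0$, a set within distance $C$ of $y$. A Poincar\'e inequality implies exponential tails \cite{GM}, and \eqref{eq:env} follows. By \eqref{eq:flow} and the change of variables formula, \eqref{eq:env} holds uniformly for all $\rho_\theta$ with $\theta\in\Theta_0$. For the same reason, $\rho$ is jointly continuous at $(\theta,y)$ whenever $y$ is not on the boundary of the support of $P_\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
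Part (i) follows from union bounds, using \eqref{eq:env} and $P_*(\rho_*<n^{-3})\le n^{-3/2}\int\sqrt{\rho_*}$.

For (ii), suppose $k>d+1$ sample points lie in a convex set of volume at most $v=n^{-1-\gamma}$. Choose $d+1$ of them spanning a simplex of maximal volume, which is almost surely nondegenerate. The others have barycentric coordinates in $[-1,1]$. They therefore lie in a set of volume at most $Cv$ determined by the simplex. The probability that this happens is at most $n^k(Cv)^{k-d-1}=n^{d+1}(Cn^{-\gamma})^{k-d-1}$, which tends to zero for large fixed $k$.

In case (B), (iii) is the theorem of \cite{GTS}: for densities bounded above and below on a bounded connected Lipschitz domain, $W_\infty(P_*,\bar P_n)\le C(\log n)^{3/4}\eps$ with probability tending to one.

In case (A), take a cube of side $C\log n$ that contains the sample on the event (i). Let $\mathcal Q_k$ consist of its complement and its dyadic subcubes of side $s_k=2^{-k}s_0$, for $0\le k\le L$. Choose $s_0$ of order $(\log n)^{-m}$ and $s_L$ of order $\eps$. On each subcube $v_*$ has bounded oscillation. A log-concave law on a set of diameter $s$ has Poincar\'e constant at most $Cs^2$ \cite{Bob}, so the same holds for $P_*$ conditioned on a subcube.

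Let $f_k=\bar P_n(Q)/P_*(Q)$ on $Q\in\mathcal Q_k$. With norms in $L^2(P_*)$, we have $\E\|f_k-1\|^2\le\#\mathcal Q_k/n\lesssim s_k^{-d}/n$. If $g_k$ is the conditional expectation of $g$ given $\mathcal Q_k$, then
\begin{align*}
\int g(f_L-1)\dd P_*&=\int g_0(f_0-1)\dd P_*+\sum_{k=1}^L\int(g_k-g_{k-1})(f_k-1)\dd P_*\\
&\le C\|\nabla g\|\Big(\|f_0-1\|+\sum_{k=1}^Ls_k\|f_k-1\|\Big).
\end{align*}
The bracket has expectation $\lesssim\eps$. Now use $W_2(\mu,\nu)\le2\|\mu-\nu\|_{\dot H^{-1}(\mu)}$ \cite{Pey}, Markov's inequality, and $W_2(f_LP_*,\bar P_n)\le C\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Differentiating along the flow and using \eqref{eq:flow} gives, for $\theta\in\Theta_0$,
\begin{equation}\label{eq:mom}
\int\phi_*\dd(P_\theta-P_*)=J_*(\theta-\theta^*)+O(|\theta-\theta^*|^2).
\end{equation}
The left side is $O(W_2(P_\theta,P_*))$, so $W_2(P_\theta,P_*)\ge c|\theta-\theta^*|$ near $\theta^*$. If $\mathcal L(x,\theta)\le\mathcal L(x,\theta^*)$, then $W_2(P_\theta,P_*)\le2W$, and Assumption~\ref{ass:S}(iii) now gives $|\theta-\theta^*|\le CW$. Thus minimizers exist and are zeros of $\Psi$. At a minimizer $\theta$, Taylor's formula gives
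\[
\int\phi_*\dd(\bar P_n-P_\theta)=\int\Phi_*(y)^\top(\tr(y)-y)\dd P_\theta+O(W^2)=-\Psi(x,\theta)+O(W^2)=O(W^2).
\]
Add this to \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:der}]
For almost every $x$ no three points are collinear, so for fixed $i$ the hyperplanes $\{\ell_i=\ell_j\}$ are pairwise nonparallel. Each of them meets the boundary of the support in an $\Hd$-null set. In case (A) this holds because the support is convex and has positive mass on both sides of the hyperplane. In case (B) only countably many hyperplanes meet $\partial U$ in positive measure, and for almost every $x$ no $x_i-x_j$ is normal to one of them.

Treat $b$ as a free variable, and let $g$ be either $1$ or $\Phi_\theta(y)h\cdot(y-x_i)$. We claim that $\int_{V_i}g\dd P_\theta$ is strictly differentiable at the given $(x,b,\theta)$, with derivative in the direction $(\xi,\beta,k)$ equal to
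\begin{equation}\label{eq:moving}
\int_{V_i}(\dot g+\nabla_yg\cdot\Phi_\theta k)\dd P_\theta+\sum_j\int_{\Gamma_{ij}}g\,a_{ij}\dd\sigma_{ij},\qquad a=\tilde a+a^k-[\beta].
\end{equation}
Here $\tilde a_{ij}(y)=(\xi_i-\xi_j)\cdot y$, and $\dot g$ is the derivative of $g$ at fixed $y$.

To see this, replace the indicator of $V_i$ by $\prod_{j\ne i}H_\eta(\ell_i-\ell_j)$, where $H_\eta$ is the Heaviside function mollified at scale $\eta$. The resulting integral is $C^1$, and the continuity equation gives its derivative. In the term containing $H_\eta'(\ell_i-\ell_j)$, integrate first in the direction normal to the given hyperplane $\{\ell_i=\ell_j\}$. Let $\eta\to0$ and let the variables tend to the given point, in any manner. By the first paragraph, the joint continuity of $\rho$, \eqref{eq:env} and dominated convergence, the derivative tends to \eqref{eq:moving}. Applying the mean value inequality and then letting $\eta\to0$ proves the claim.

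For $g=1$, the derivative in $b$ is minus the graph Laplacian with weights $\sigma_{ij}(\Gamma_{ij})$. This graph is connected, since removing finitely many affine subspaces of codimension two does not disconnect the interior of the support. By the implicit function theorem, the equations $P_\theta(V_i)=1/n$ determine $b$ modulo constants as a strictly differentiable function of $(x,\theta)$. So $\Psi$ is strictly differentiable.

Along this solution, $a$ satisfies \eqref{eq:kirch}, which means $a=\Pi(\tilde a+a^k)$. Sum \eqref{eq:moving} over $i$ for the second choice of $g$. The face terms add up to
\[
-\langle a^h,a\rangle=-\langle w^h,w^k\rangle-\langle w^h,\tilde a\rangle=-\langle w^h,w^k\rangle-\frac1n\sum_i\xi_i\cdot e_i^h,
\]
where the last step uses \eqref{eq:kirch}. The other terms add up to $\sum_i\int_{V_i}\Phi_\theta h\cdot(\Phi_\theta k-\xi_i)\dd P_\theta$, plus a term that is linear in $k$ and bounded by $C|k|\int(1+|y|)|y-\tr(y)|\dd P_\theta$.
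\end{proof}

The proof of Proposition~\ref{prop:flux} needs the following description of the cells. Write $P=P_\theta$, $\rho=\rho_\theta$ and $x_i=X_i$. Given a set $\Omega$, put
\[
Z_i=V_i\cap\Omega,\quad\rho_i=\sup_{Z_i}\rho,\quad D_i=\sup_{y\in Z_i}|y-x_i|,\quad A_{ij}=\int_{\Gamma_{ij}\cap\Omega}\rho\dd\Hd,\quad c_{ij}=\frac{A_{ij}}{|x_i-x_j|}.
\]
For a set $\Cl$ of indices, let $D_\Cl=\max_{i\in\Cl}D_i$ and $\partial\Cl=\{(k,l):k\in\Cl,\ l\notin\Cl\}$.

\begin{proposition}\label{prop:cells}
Under Assumptions~\ref{ass:S} and~\ref{ass:G}, with probability tending to one, the following holds for every $\theta\in\Theta_n$. There are a set $\Omega\subseteq B(0,C\log n)$, a number $s_0\approx\eps$, and a graph on $\{1,\ldots,n\}$ in which adjacent indices satisfy $Z_i\cap Z_j\ne\emptyset$. Its connected components, called clusters, have at most $K$ elements, and:
\begin{itemize}
\item[(P1)] $P(\Omega^c)+\sum_{i\ne j}\int_{\Gamma_{ij}\setminus\Omega}(1+|y-x_i|)^4\dd\sigma_{ij}\le n^{-10}$.
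\item[(P2)] $\rho_iD_i^{d+2}\lesssim\int_{B(x_i,CD_i)}|\tr(y)-y|^2\dd P$ whenever $D_i\ge s_0$.
\item[(P3)] If $i\neq j$ lie in a cluster $\Cl$, then $\rho_i\approx\rho_j$ and $A_{ij}\lesssim n^{-1}+\sum_{\partial\Cl}A_{kl}$.
\item[(P4)] $nD_\Cl^2\sum_{\partial\Cl}c_{kl}\lesssim n^{\gamma-\alpha}\eps^{-2}$ for every cluster $\Cl$.
\end{itemize}
\end{proposition}

This is proved in Appendix~\ref{app:cells}.

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
\textbf{Step 1: a weighted perimeter bound.} We show that
\begin{equation}\label{eq:N}
\mathcal N:=\sum_\Cl D_\Cl^2\sum_{i\in\Cl}\Big(\frac1n+\sum_jA_{ij}|x_i-x_j|\Big)\lesssim\eps^2.
\end{equation}
First, for any axis-parallel cube $Q'$,
\begin{equation}\label{eq:slice}
\sum_{i<j:\ x_i,x_j\in Q'}|x_i-x_j|\,\Hd(\Gamma_{ij}\cap Q')\le d\,|Q'|.
\end{equation}
Indeed, let $\nu$ be the unit normal to $\Gamma_{ij}$. Then $|x_i-x_j|=\sum_{k=1}^d|(x_i-x_j)_k||\nu_k|$, and $|\nu_k|\Hd$ measures area projected along the $k$th axis. On each line parallel to that axis, the $k$th coordinate of $\tr$ is nondecreasing. So the jumps that we count on this line add up to at most the side of $Q'$.

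Let $\bar D_i=D_\Cl$ for $i\in\Cl$. At the cost of a factor $2$, restrict the sum in \eqref{eq:N} to $\bar D_j\le\bar D_i$. Assign to $i$ the least $s\in\{s_0,2s_0,4s_0,\ldots\}$ with $\bar D_i\le s$, and the grid cube $Q$ of side $s$ containing $x_i$. Then $Z_i\subseteq5Q$, and $x_j\in5Q$ for every remaining $j$ with $A_{ij}>0$. Also $1/n\le2P(Z_i)$ by (P1). By \eqref{eq:slice}, the indices assigned to $(s,Q)$ contribute at most $Cs^{d+2}\max\rho_i$, the maximum being over these indices.

For $s=s_0$ there are $\lesssim s_0^{-d}$ cubes, which contribute $\lesssim s_0^2$ in total. For $s>s_0$, apply (P2) to an index $k$ in the cluster of $i$ with $D_k=\bar D_i$. Since $\rho_k\approx\rho_i$ and $|x_k-x_i|\le2Ks$, the contribution of $(s,Q)$ is $\lesssim\int_{CQ}|\tr(y)-y|^2\dd P$. Summing over $Q$ and over the $O(\log n)$ scales gives \eqref{eq:N}.

\textbf{Step 2: the energy.} Write $w=w^h$ and $\varphi=h\cdot\phi_\theta$, and set $r_{ij}=a^h_{ij}-(\varphi(x_i)-\varphi(x_j))$. As $\nabla\varphi=\Phi_\theta h$ is Lipschitz,
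\begin{equation}\label{eq:r}
|r_{ij}(y)|\le C|x_i-x_j|\max\{|y-x_i|,|y-x_j|\}.
\end{equation}
We have $w=\Pi r=r-[\beta]$ for some $\beta$. Hence $\|w\|^2\le\|r\|^2\le C\mathcal N+Cn^{-10}\lesssim\eps^2$. By (P1) and Cauchy-Schwarz,
\begin{equation}\label{eq:out}
\sum_{i\neq j}\int_{\Gamma_{ij}\setminus\Omega}(1+|y-x_i|)|w_{ij}|\dd\sigma_{ij}\le n^{-5}.
\end{equation}

\textbf{Step 3: the flux inside a cluster.} Put
\[
F_{ij}=\int_{\Gamma_{ij}\cap\Omega}|w_{ij}|\dd\sigma_{ij},\qquad S_\Cl=\sum_{\partial\Cl}(F_{kl}+D_\Cl A_{kl})+\frac{D_\Cl}n+n^{-5}.
\]
For $i,j\in\Cl$, \eqref{eq:r} and (P3) give $\int_{\Gamma_{ij}\cap\Omega}|r_{ij}|\dd\sigma_{ij}\le CD_\Cl A_{ij}\lesssim S_\Cl$. Suppose $\beta_i>\beta_j$, and sum \eqref{eq:kirch} over $I=\{k\in\Cl:\beta_k\ge\beta_i\}$. The faces between members of $I$ cancel. Using \eqref{eq:out} and $\#\Cl\le K$, we obtain
\[
c_{ij}(\beta_i-\beta_j)\le\sum_{k\in I,\ l\in\Cl\setminus I}c_{kl}(\beta_k-\beta_l)\lesssim S_\Cl,
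\]
where the first inequality holds because all terms are nonnegative. Thus $F_{ij}\lesssim S_\Cl$ for all $i,j\in\Cl$, and so $|e^h_i|\lesssim nD_\Cl S_\Cl+n^{-4}$ for $i\in\Cl$. By Cauchy-Schwarz,
\[
S_\Cl^2\lesssim\Big(\sum_{\partial\Cl}c_{kl}\Big)\sum_{\partial\Cl}\Big(\int_{\Gamma_{kl}} w_{kl}^2\dd\sigma_{kl}+D_\Cl^2A_{kl}|x_k-x_l|\Big)+\frac{D_\Cl^2}{n^2}+n^{-10}.
\]
Sum over the clusters and use (P4) and $D_\Cl\lesssim1$. This gives
\[
\frac1n\sum_i|e^h_i|^2\lesssim n^{\gamma-\alpha}\eps^{-2}(\|w\|^2+\mathcal N)+\mathcal N+n^{-8}\lesssim n^{\gamma-\alpha}.\qedhere
\]
\end{proof}

\subsection{Proofs from Section~\ref{sec:counter}}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{Step 1: the model.} For $k\ge1$ let $L_k=100^k$, $n_k=\lceil\exp(L_k^3)\rceil$ and $s_k=(2n_k)^{-1/2}$. The $k$th \emph{diamond} consists of four axis-parallel squares. Their centers lie at distance $L_k$ to the north, south, west and east of $(10L_k,0)$. The first three have side $s_k$, and the east square has area $s_k^2-2/n_{k+1}$. So the diamonds of index at least $k$ have total area $2/n_k$. Add a central square of area $1-2/n_1$ centered at the origin, and let $P_0$ be Lebesgue measure on the union. Obtain $P_\theta$ by translating the central square by $(\theta,0)$ and the $k$th north square by $(\theta/k,0)$, for every $k$. These laws are sub-Gaussian.

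Let $z_k$ be the center of the $k$th north square of $P_0$. Let $\chi$ be smooth, equal to $1$ on $B(0,3)$ and to $0$ outside $B(0,4)$, and put
\[
\phi(y)=y_1\chi(y)+\sum_{k\ge1}k^{-1}(y-z_k)_1\chi(y-z_k).
\]
For small $t$, the map $\mathrm{id}+t\nabla\phi$ pushes $P_\theta$ to $P_{\theta+t}$ and is the gradient of a convex function. Hence $\Phi_\theta=\nabla\phi$, and $J$ is a constant in $[\frac12,1]$. Comparing means gives $W_2(P_\theta,P_{\theta'})\ge|\theta-\theta'|/2$. This proves (i). Since $\int\phi\dd(P_\theta-P_0)=J\theta$, the estimator $J^{-1}\int\phi\dd(\bar P_n-P_0)$ is unbiased. Its sensitivity is $1/(nJ)$, which proves (ii).

\textbf{Step 2: an event.} Let $\theta^*=0$. A planar law with five moments satisfies $\E W_2^2(P_0,\bar P_n)\le Cn^{-1/2}$ \cite[Theorem 1]{FG}. By Lemma~\ref{lem:loc}, the largest absolute value of a minimizer is therefore $O_P(n^{-1/2})$. Take $n=n_k$, $s=s_k$ and $L=L_k$. With probability tending to one as $k\to\infty$, all minimizers satisfy $|\theta|<ks/5$.

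Consider the event that the diamonds of index at least $k$ contain exactly two sample points, $x_W$ and $x_E$, at distance less than $s/10$ from the centers of the $k$th west and east squares respectively. Its probability is
\[
n(n-1)(\pi s^2/100)^2(1-2/n)^{n-2}\to(\pi/200)^2e^{-2}>0.
\]
We work on the intersection of these two events.

\textbf{Step 3: the optimal plan.} Call the diamonds of index at least $k$ the \emph{far part}, and the remaining squares the \emph{near part}. Both $P_\theta$ and $\bar P_n$ give mass $2/n$ to the far part. Every vector $v$ from the near part to the far part satisfies $|v_2|<v_1$, so any two such vectors have positive inner product. If the optimal plan moved mass from one part to the other, it would move mass in both directions, and this would violate monotonicity. So the two parts are transported separately.

Move the origin to $(10L,0)$, and let $\kappa=(x_E-x_W)_2/(x_E-x_W)_1$, so that $|\kappa|\le s/(9L)$. For $|\theta|<ks/5$, the line $y_1+\kappa y_2=\theta/(2k)$ crosses both horizontal sides of the north square and of the south square. The areas of these squares to its right are
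\[
s\Big(\frac s2+\frac\theta{2k}+\kappa L\Big)\qquad\text{and}\qquad s\Big(\frac s2-\frac\theta{2k}-\kappa L\Big).
\]
The west square is on its left. The east square and all later diamonds, of total area $s^2$, are on its right. So the line bisects the far part. It is orthogonal to $x_E-x_W$, and therefore it separates the mass sent to $x_W$ from the mass sent to $x_E$.

\textbf{Step 4: the derivative.} Let $x^t$ be the sample with $x_E$ replaced by $x_E+(0,t)$, for small $t$. Step 3 still applies. On the support, $\Phi_\theta$ is horizontal, so in \eqref{eq:Psi} only the contribution of the $k$th north square changes. We obtain
\begin{equation}\label{eq:shift}
\Psi(x^t,\theta)=\Psi(x,\theta)-sLt/k\qquad\text{for }|\theta|<ks/5.
\end{equation}
The function $2\mathcal L(x,\theta)$ is the minimum of $\E|Y+\theta\nabla\phi(Y)-X|^2$ over couplings of $Y\sim P_0$ and $X\sim\bar P_n$. Thus $\mathcal L(x,\theta)-\theta^2/2$ is concave in $\theta$. For $\theta$ near a minimizer $\hat\theta_n(x)$, writing $\Psi=\Psi(x,\theta)$, this gives
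\[
\tfrac12\Psi^2\le\mathcal L(x,\theta)-\mathcal L(x,\theta-\Psi)\le\mathcal L(x,\theta)-\mathcal L(x,\hat\theta_n(x))\le\tfrac12(\theta-\hat\theta_n(x))^2.
\]
Suppose the selection $\hat\theta_n$ is differentiable at $x$, and take $\theta=\hat\theta_n(x^t)$. Then $\Psi(x^t,\theta)=0$, so \eqref{eq:shift} yields $|\hat\theta_n(x^t)-\hat\theta_n(x)|\ge sL|t|/k$. Hence (iii) holds with $M_k=ns^2L^2/k^2=L_k^2/(2k^2)$.
\end{proof}

\section{Geometry of the Laguerre Cells}\label{app:cells}

We prove Proposition~\ref{prop:cells}. We work on the event of Lemma~\ref{lem:sample}, with no three sample points collinear, and all estimates are uniform in $\theta\in\Theta_n$.

\subsection{Convex Support: Case (A)}

For a convex body $S$ with centroid $\bar z$, define the norm $\|\xi\|_S=\max_{y,z\in S}\xi\cdot(y-z)$. We use three classical facts:
\begin{equation}\label{eq:convex}
\big|\{\xi:\|\xi\|_S\le1\}\big|\le\frac C{|S|},\qquad\|\xi\|_S\le(d+1)\max_{z\in S}\xi\cdot(z-\bar z),\qquad\|\xi\|_S\le d\,\frac{|S|}{|Z|}\,\|\xi\|_Z,
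\end{equation}
the last for convex bodies $Z\subseteq S$. The first follows from John's theorem, and the second is Minkowski's centroid inequality. For the third, let $|\xi|=1$ and let $M$ be the largest area of a section of $S$ orthogonal to $\xi$. Then $|Z|\le M\|\xi\|_Z$ and $|S|\ge M\|\xi\|_S/d$.

\medskip\noindent\textbf{Step 1: truncation and (P1).} Let $t=(\log n)^{-m-2}$ and, for a large constant $C$,
\[
\Omega=\{y:|y|\le C\log n,\ q_\theta(y)\ge e^{-1/t}\}.
\]
This set is compact and convex. By \eqref{eq:env} and the growth condition on $v_\theta$, we have $\rho\le n^{-30}$ outside $\Omega$. There we bound $\rho\le n^{-15}\sqrt\rho$, and (P1) follows from \eqref{eq:env} and Lemma~\ref{lem:sample}(i). Also $B_0\subseteq\Omega$. If $G$ is the flow from $\theta^*$ to $\theta$, then $\rho(G(x_i))\ge cn^{-3}$. So $G(x_i)\in\Omega$, and $\dist(x_i,\Omega)\lesssim\eps$.

Log-concavity of $q_\theta$ and the condition on $v_\theta$ give
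\begin{equation}\label{eq:harnack}
\rho((1-\lambda)y+\lambda z)\ge c\rho(y)\qquad\text{for }y,z\in\Omega,\ 0\le\lambda\le t.
\end{equation}
Shrinking $Z_i$ by the factor $t$ toward a point where $\rho=\rho_i$ shows that $P(Z_i)\gtrsim\rho_i|Z_i|$. Hence
\begin{equation}\label{eq:vol}
\rho_i|Z_i|\approx1/n.
\end{equation}

\noindent\textbf{Step 2: (P2).} There is $y\in Z_i$ with $\rho(y)\ge c\rho_i$ and $s:=|y-x_i|\ge tD_i/3$. Indeed, let $y_0$ maximize $\rho$ on $Z_i$ and let $y_1\in Z_i$ be farthest from $x_i$. Then one of $y_0$ and $(1-t)y_0+ty_1$ works.

Choose $s_0\approx\eps$ so large that $D_i\ge s_0$ implies $\dist(x_i,\Omega)\le s/4$. Since $\Omega$ is convex, contains $B_0$ and has diameter $\lesssim1$, we then have $|\Omega\cap B(x_i,s/2)|\gtrsim s^d$. For $z$ in this set, put $y'=y+t(z-y)$. Monotonicity of $\nabla u$ gives $(\tr(y')-x_i)\cdot(z-y)\ge0$, so
\[
(\tr(y')-y')\cdot(z-y)\ge(x_i-y)\cdot(z-y)-t|z-y|^2\ge s^2/4.
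\]
Thus $|\tr(y')-y'|\ge s/6$. The points $y'$ lie in $B(x_i,s)$ and, by \eqref{eq:harnack}, fill a set of mass $\gtrsim\rho_is^d$. This proves (P2). In particular,
\begin{equation}\label{eq:disp}
\rho_iD_i^{d+2}\lesssim\eps^2\qquad\text{for every }i.
\end{equation}

\noindent\textbf{Step 3: the clusters.} Put $h_i=n^{-\gamma}(|Z_i|/n)^{1/d}$. Join $i$ and $j$ if $Z_i\cap Z_j\neq\emptyset$ and at least one of $\|x_i-x_j\|_{Z_i}\le h_i$ and $\|x_i-x_j\|_{Z_j}\le h_j$ holds. We claim that joined indices satisfy
\begin{equation}\label{eq:compare}
\rho_i\approx\rho_j,\qquad h_i\approx h_j,\qquad\|\cdot\|_{Z_i}\approx\|\cdot\|_{Z_j}.
\end{equation}
Suppose that $\|x_i-x_j\|_{Z_j}\le h_j$. Let $S$ be the convex hull of $Z_i\cup Z_j$, with centroid $\bar z$, and let $y_0$ maximize $\rho$ on $S$. The convex function $u-\ell_i$ vanishes on $Z_i$ and is at most $h_j$ on $Z_j$. So $0\le u-\ell_i\le h_j$ on $S$. Let
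\[
S'=(1-t)y_0+\tfrac t2(\bar z+S).
\]
For $y\in S'$ and $z\in S$, the point $y+\frac t2(z-\bar z)$ lies in $S$. Convexity of $u-\ell_i$ then gives $\frac t2(\tr(y)-x_i)\cdot(z-\bar z)\le h_j$. By \eqref{eq:convex}, $\tr$ maps almost all of $S'$ into the convex set
\[
\{\xi:\|\xi-x_i\|_S\le2(d+1)h_j/t\},
\]
whose volume is $\lesssim h_j^d/|S|\le n^{-1-d\gamma}$. Since $d\ge2$, Lemma~\ref{lem:sample}(ii) shows that this set contains at most $K$ sample points. Hence $P(S')\le K/n$.

On the other hand, \eqref{eq:harnack} gives $P(S')\gtrsim|S|\max\{\rho_i,\rho_j\}$. With \eqref{eq:vol}, this shows $|S|\approx|Z_i|\approx|Z_j|$. Now \eqref{eq:compare} follows from \eqref{eq:vol} and the last part of \eqref{eq:convex}.

If a cluster had more than $K$ elements, it would contain a connected set of exactly $K+1$ elements. Fix one of them, $i$. Applying \eqref{eq:compare} at most $K$ times along paths, we see that each element $k$ of this set satisfies $\|x_k-x_i\|_{Z_i}\lesssim h_i$. So $K+1$ sample points lie in a convex set of volume $\lesssim n^{-1-d\gamma}$, contrary to Lemma~\ref{lem:sample}(ii).

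\medskip\noindent\textbf{Step 4: (P3).} The first assertion follows from \eqref{eq:compare}. For the second, choose $z\in B_0$ at distance at least $c$ from the hyperplane $\{\ell_i=\ell_j\}$. To each $y\in\Gamma_{ij}\cap\Omega$ attach the segment from $y$ to $(1-t)y+tz$. It lies in $\Omega$, and $\rho\ge c\rho(y)$ on it.

The segments that stay in $\bigcup_{k\in\Cl}V_k$ sweep out mass at most $K/n$, so their starting points contribute $\lesssim1/n$ to $A_{ij}$. Every other segment meets $\Gamma_{kl}\cap\Omega$ for some $(k,l)\in\partial\Cl$. Central projection from $z$ onto the hyperplane is $(C\log n)$-Lipschitz on the union of the segments. By the area formula, these starting points contribute $\lesssim\sum_{\partial\Cl}A_{kl}$.

\medskip\noindent\textbf{Step 5: (P4).} Fix $k\in\Cl$. If $l\notin\Cl$ and $A_{kl}>0$, then $\|x_k-x_l\|_{Z_k}>h_k$. By \eqref{eq:convex}, the cone over $\Gamma_{kl}\cap\Omega$ with apex at the centroid of $Z_k$ has height at least $h_k/((d+1)|x_k-x_l|)$. These cones lie in $Z_k$ and have disjoint interiors. Using \eqref{eq:vol},
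\[
\sum_{l\notin\Cl}c_{kl}\le d(d+1)\frac{\rho_k|Z_k|}{h_k}\lesssim n^{\gamma-1}\eps^{-2}\rho_k^{1/d}.
\]
Finally, $D_\Cl\lesssim1$ and $(d+2)/d\le2$. So (P3) and \eqref{eq:disp} give
\[
D_\Cl^2\rho_k^{1/d}\lesssim(\rho_kD_\Cl^{d+2})^{1/d}\lesssim\eps^{2/d}=n^{-\alpha}.
\]
This proves Proposition~\ref{prop:cells} in case (A).\qed

\subsection{Lipschitz Support: Case (B)}

Take $\Omega=U$, so that (P1) is trivial. The sets $Z_i$ need not be convex now, and we compensate with a better bound on their diameters. Let $\psi(y)=u(y)-|y|^2/2$, so that $\nabla\psi(y)=\tr(y)-y$. Since $u\ge\ell_i$ with equality on $V_i$,
\begin{equation}\label{eq:basic}
\psi(z)\ge\psi(y)+\tfrac12|y-x_i|^2-\tfrac12|z-x_i|^2\qquad\text{for }y\in V_i,\ z\in\R^d.
\end{equation}
Let $\tau=\max_{\overline U}\psi-\min_{\overline U}\psi$. Taking $z=x_i$ shows that $D_i^2\le2\tau$.

\begin{proposition}\label{prop:osc}
In case (B), with probability tending to one, $\tau\lesssim\tau_n$ for all $\theta\in\Theta_n$.
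\end{proposition}

Write $U_s=\{y\in U:\dist(y,\partial U)<s\}$. We use the following standard properties of a bounded connected Lipschitz domain.
\begin{itemize}
\item[(L1)] There is $r_0>0$ such that every ball of radius $r_0$ has an \emph{inward direction}: a unit vector $\omega$ with $B(y+s\omega,cs)\subseteq U$ for all $0<s\le r_0$ and all $y\in\overline U$ in the ball. Also $|U_s\cap B(z,R)|\le CsR^{d-1}$.
\item[(L2)] For $z\in\overline U$ and $s\le C$, we have $|U\cap B(z,s)|\ge cs^d$ and $\inf_a\int_{U\cap B(z,s)}|g-a|\le Cs\int_{U\cap B(z,Cs)}|\nabla g|$.
\item[(L3)] Let $\Lambda(v)=\int_0^v\min\{s,1-s\}^{1/d-1}\dd s$. If $E,E'\subseteq U$ have positive measure and $\dist(E,E')\ge\eta$, then $\Lambda(1-P(E'))\ge\Lambda(P(E))+c\eta$. This is the relative isoperimetric inequality, integrated over the level sets of $\dist(\cdot,E)$.
\item[(L4)] The Neumann function of $-\mathrm{div}(\rho_*\nabla\,\cdot\,)$ on $U$ satisfies $|N(y,z)|\le C|y-z|^{2-d}\log(C/|y-z|)$. This follows by integrating in time the Gaussian upper bound for the Neumann heat kernel \cite[Theorem 3.2.9]{Dav}, using the spectral gap for large times.
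\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Choose a deterministic $\eta$ with $\eps\le\eta\lesssim\eps$ and $W_\infty(P,\bar P_n)\le\eta$. There are random variables $Y,Y'$, both with law $P$, such that $|\tr(Y)-Y'|\le\eta$. In Steps 1 and 2, expectations refer to this coupling. Normalize $\min_{\overline U}\psi=0$. We may assume $\tau\ge\eta^2\log n$, since otherwise we are done. Put $r=\tau/\eta$, and let $\delta$ be the power of $2$ in $[\sqrt{2\tau},2\sqrt{2\tau})$. Then $\eta\le\delta=o(r)$, and $|\nabla\psi|\le\delta$ on $U$.

\textbf{Step 1: near-extremal sets.} Let $\tilde\psi=\psi+\chi$, where $\chi$ is $\eta$-Lipschitz. If $|z-Y'|\le\eta$, then \eqref{eq:basic} gives
\[
\tilde\psi(z)-\tilde\psi(Y)\ge\tfrac12|\nabla\psi(Y)|^2-2\eta^2-\eta(|\nabla\psi(Y)|+2\eta)\ge-5\eta^2.
\]
So the set of points at distance at least $\eta$ from $\{\tilde\psi<a-5\eta^2\}$ has mass at least $P(\tilde\psi\ge a)$. By (L3),
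\begin{equation}\label{eq:growth}
\Lambda\big(P(\tilde\psi\ge a-5\eta^2)\big)\ge\Lambda\big(P(\tilde\psi\ge a)\big)+c\eta\qquad\text{if }\ \min_{\overline U}\tilde\psi+5\eta^2<a<\max_{\overline U}\tilde\psi.
\end{equation}
Iterating this with $\chi=0$ gives $r\le C$, and in particular $\delta\to0$. Let $y_+$ and $y_-$ maximize and minimize $\psi$ on $\overline U$, and set
\[
E_+=\{y\in U:\psi(y)-\eta|y-y_+|\ge3\tau/4\},\qquad E_-=\{y\in U:\psi(y)+\eta|y-y_-|<\tau/4\}.
\]
Then $E_\pm\subseteq B(y_\pm,r)$. Iterating \eqref{eq:growth} about $\tau/(20\eta^2)$ times, with $\chi=\mp\eta|\cdot-y_\pm|$, gives $|E_\pm|\ge cr^d$.

\textbf{Step 2: local energy.} Let $\zeta(y)=e^{-|y-z|/r}$ for an arbitrary $z$. We have $|Y-Y'|\le|\nabla\psi(Y)|+\eta\le r$. By \eqref{eq:basic}, and because $Y$ and $Y'$ have the same law,
\begin{align*}
\tfrac12\E\big[\zeta(Y)(|\nabla\psi(Y)|^2-\eta^2)\big]&\le\E\big[\zeta(Y)(\psi(Y')-\psi(Y))\big]=\E\big[\psi(Y')(\zeta(Y)-\zeta(Y'))\big]\\
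&\le C\frac\tau r\,\E\big[\zeta(Y)(|\nabla\psi(Y)|+\eta)\big].
\end{align*}
As $\tau/r=\eta$, Young's inequality gives $\int_{U\cap B(z,r)}|\nabla\psi|^2\le C\eta^2r^d$. Covering by balls of radius $r$ and using (L1), we find that every ball $B$ of radius $R\ge cr$ satisfies
\begin{equation}\label{eq:psilayer}
\int_{U\cap B}|\nabla\psi|^2\le C\eta^2R^d,\qquad\int_{U_s\cap B}|\nabla\psi|^2\le C\eta^2(s+r)R^{d-1}.
\end{equation}

\textbf{Step 3: a test function.} Let $f=\mathbf 1_{E_+}/|E_+|-\mathbf 1_{E_-}/|E_-|$ and $g=\int_UN(\cdot,z)f(z)\dd z$. The function $g$ minimizes $\frac12\int_U\rho_*|\nabla g|^2-\int_Ufg$ over $H^1(U)$, and
\begin{equation}\label{eq:dual}
\frac\tau2\le\int_Uf\psi=\int\nabla g\cdot\nabla\psi\dd P_*.
\end{equation}
Let $R(y)=r+\min_\pm|y-y_\pm|$. Then $|f(y)|\le CR(y)^{-d}$, and $|g(y)|\lesssim R(y)^{2-d}$ by (L4). Call a ball $B=B(z,R)$ \emph{admissible} if $z\in\overline U$ and $R=c_0R(z)$, where $c_0$ is a small constant. We can cover $\overline U$ by $O(\log n)$ admissible balls. For each admissible ball, Caccioppoli's inequality gives $\int_{U\cap3B}|\nabla g|^2\lesssim R^{2-d}$. In particular $\int_U(|g|+|\nabla g|)\lesssim1$. We claim that, for $0<s\le R$,
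\begin{equation}\label{eq:glayer}
\int_{U_s\cap B}|\nabla g|^2\lesssim sR^{1-d},\qquad\int_{(U\setminus U_s)\cap B}|D^2g|^2\lesssim s^{-1}R^{1-d}.
\end{equation}

For the first bound we may assume that $s/R$ is small. Let $\omega$ be an inward direction for $3B$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $2B$ and supported in $3B$, with $|\nabla\zeta|\le C/R$. For a suitable $C$, the diffeomorphism $\Sigma(y)=y+Cs\zeta(y)\omega$ maps $U$ into $U\setminus(U_s\cap B)$, and $D\Sigma=\mathrm I+O(s/R)$. Compare the energies of $g$ and $g\circ\Sigma$. After a change of variables, minimality gives
\[
\int_{U\setminus\Sigma(U)}\rho_*|\nabla g|^2\le C\frac sR\|\nabla g\|_{L^2(U\cap3B)}^2+Cs\|f\|_{L^2(3B)}\|\nabla g\|_{L^2(U\cap3B)}\lesssim sR^{1-d}.
\]
For the second bound, use the interior estimate $\int_{B(y,s'/4)}|D^2g|^2\le C\int_{B(y,s'/2)}(s'^{-2}|\nabla g|^2+f^2)$ for $y\in U\setminus U_{s'}$. Apply it on the dyadic layers $s\le s'\le R$ and on the remaining interior part, and insert the first bound. Here and below, a bound for all admissible balls extends to their doubles by covering.

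\textbf{Step 4: smoothing.} Fix a finite smooth partition of unity $(\chi_k)$ near $\overline U$, with each $\chi_k$ supported in a ball of radius $r_0/2$. Let $\omega_k$ be an inward direction for the doubled ball. Let $\varsigma_\delta$ be a standard mollifier supported in $B(0,\delta)$, and for a large constant $C_1$ define
\[
S_\delta g(y)=\sum_k\big(\varsigma_\delta*(\mathbf 1_U\chi_kg)\big)(y+C_1\delta\omega_k).
\]
Let $y\in U$ and $|y'-y|\le\delta$. By (L1), if $y$ is within $C\delta$ of the support of $\chi_k$, the $k$th term at $y'$ averages over a ball compactly contained in $U$. Otherwise that term vanishes. Hence
\[
|\nabla S_\delta g(y')-\nabla g(y)|\le M(y):=C\sum_k\delta^{-d}\int_{U\cap B(y,C\delta)}|\nabla(\chi_kg)(z)-\nabla(\chi_kg)(y)|\dd z.
\]
The functions $\chi_kg$ also satisfy \eqref{eq:glayer}. So for an admissible ball $B$, a large constant $C_2$, and $C_2\delta\le s\le R$,
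\[
\int_{U_{C_2\delta}\cap B}M^2\lesssim\delta R^{1-d},\qquad\int_{(U\setminus U_s)\cap B}M^2\lesssim\delta^2s^{-1}R^{1-d}.
\]
Apply Cauchy-Schwarz and \eqref{eq:psilayer} on each dyadic layer, and sum over the covering balls:
\[
\int_UM|\nabla\psi|\lesssim\sum_{\substack{s\text{ dyadic}\\ \delta\le s\le C}}\delta s^{-1/2}\,\eta\,(s+r)^{1/2}\lesssim\eta\sqrt{\delta r}.
\]
The map $y\mapsto y+\nabla\psi(y)$ pushes $P$ to $\bar P_n$, so
\[
\Big|\int S_\delta g\dd(\bar P_n-P)-\int\nabla g\cdot\nabla\psi\dd P\Big|\le\int M|\nabla\psi|\dd P\lesssim\eta\sqrt{\delta r}.
\]
Since $|\rho-\rho_*|\lesssim\tau_n$, replacing $P$ by $P_*$ in both integrals on the left costs $\lesssim\tau_n$. With \eqref{eq:dual} and $\eta\sqrt{\delta r}\le C\eta^{1/2}\tau^{3/4}$, we get
\begin{equation}\label{eq:almost}
\tau\lesssim\Big|\int S_\delta g\dd(\bar P_n-P_*)\Big|+\tau_n+\eta^{1/2}\tau^{3/4}.
\end{equation}

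\textbf{Step 5: the random term.} The integral in \eqref{eq:almost} equals $\int_Uf\xi_\delta$, where
\[
\xi_\delta(z)=\int S_\delta N(\cdot,z)\dd(\bar P_n-P_*).
\]
For fixed $z$ and fixed dyadic $\delta\in[\eps,1]$, the integrand is a deterministic function, and by (L4) its size at $y$ is $\lesssim(\delta+|y-z|)^{2-d}$. Its supremum is thus $\lesssim\eps^{2-d}=n\eps^2$, and its variance is $\lesssim1+\eps^{4-d}\le n\tau_n^2$. Bernstein's inequality gives $|\xi_\delta(z)|\le\lambda_n$ with probability at least $1-n^{-4}$, for some deterministic $\lambda_n\lesssim\tau_n$. Also $|\xi_\delta|\le n$ always.

By Fubini's theorem and Markov's inequality, with probability tending to one, $\int_U(|\xi_\delta|-\lambda_n)_+\le n^{-2}$ for all $O(\log n)$ values of $\delta$. This event does not involve $\theta$ or $f$. As $\|f\|_1\le2$ and $\|f\|_\infty\le Cn$, on it we have $|\int f\xi_\delta|\lesssim\tau_n$. Now \eqref{eq:almost} gives $\tau\lesssim\tau_n+\eta^2\lesssim\tau_n$.
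\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells} in case (B)]
By Proposition~\ref{prop:osc}, $D:=\max_iD_i\lesssim\tau_n^{1/2}$. Join $i$ and $j$ if $Z_i\cap Z_j\ne\emptyset$ and $|x_i-x_j|\le\eps n^{-\gamma}$. A connected set of $K+1$ indices would put $K+1$ sample points in a ball of volume $Cn^{-1-d\gamma}$. So clusters have at most $K$ elements. All the $\rho_i$ lie between two positive constants.

For (P2), take $y\in Z_i$ with $s=|y-x_i|\ge D_i/2$. For $z'\in U\cap B(x_i,s/2)$, \eqref{eq:basic} gives $\psi(z')\ge\psi(y)+3s^2/8$. For almost every $z\in U\cap B(y,s/2)$, convexity of $u$ gives $\psi(y)\ge\psi(z)-s|\nabla\psi(z)|/2-s^2/8$. Therefore
\[
s^2/4\le\psi(z')-\psi(z)+s|\nabla\psi(z)|/2.
\]
Averaging over $z$ and $z'$ and using (L2), we get $s^{d+1}\le C\int_{U\cap B(x_i,Cs)}|\nabla\psi|$. Cauchy-Schwarz gives (P2), with $s_0=\eps$.

For (P3), note that $\bigcup_{k\in\Cl}Z_k$ has diameter at most $2KD\to0$. By (L1) there is a unit vector, at angle at least $c$ from the hyperplane $\{\ell_i=\ell_j\}$, such that the segments of length $c$ in this direction starting on $\Gamma_{ij}\cap U$ stay in $U$. Each of them meets $\Gamma_{kl}\cap U$ for some $(k,l)\in\partial\Cl$. Projecting back along this direction gives $A_{ij}\le C\sum_{\partial\Cl}A_{kl}$.

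For (P4), the convex set $V_k\cap\overline{B(x_k,D)}$ has surface area at most $CD^{d-1}$. If $(k,l)\in\partial\Cl$ and $A_{kl}>0$, then $|x_k-x_l|>\eps n^{-\gamma}$. Hence
\[
nD_\Cl^2\sum_{\partial\Cl}c_{kl}\le Cn^{1+\gamma}\eps^{-1}D^{d+1}\lesssim n^\gamma\eps^{-2}\cdot n\eps\,\tau_n^{(d+1)/2}.
\]
The factor $n\eps\,\tau_n^{(d+1)/2}$ has order $n^{-1/4}$ for $d=2$, $n^{-1/3}$ for $d=3$, and $n^{-2/d}$ for $d\ge4$. In each case this is $n^{-\alpha}$.
\end{proof}

\end{document}
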